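\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\rB}{\mathrm{B}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Cone}{Cone}
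\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Span}{Span}

\title{Polytopal Bases for Barycentric Subdivisions\\ of Arbitrary Normal Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backman and Castillo proved that the shallow truncations of a simple polytope form a basis for the deformation cone of the barycentric subdivision of its normal fan. We extend their theorem to all polytopes, all choices of truncation directions, and all building sets. Ordinary truncations cannot serve in this generality, so we attach to each face a canonical \emph{saturated} truncation, which is the ordinary one in their setting. For simple polytopes we determine exactly which truncation depths give a basis. In particular, the deep truncations, previously known to work for smooth polytopes with primitive edges, form a basis unless the polytope is a simplex.

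We then apply the construction to fundamental weight polytopes, where each deep saturated truncation deletes the vertices of a face. For every irreducible finite reflection group $W$ of rank at least three, this gives a $W$-invariant basis of indecomposable polytopes for the generalized Coxeter permutahedra, extending the simplicial basis from type $A$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a polytopal fan $\Gamma$. Under Minkowski addition and dilation, the polytopes whose normal fans coarsen $\Gamma$ make up the \textbf{deformation cone} $\Def(\Gamma)$. A \textbf{polytopal basis} is a family in $\Def(\Gamma)$ in terms of which every member of $\Def(\Gamma)$ has a unique signed Minkowski decomposition. We speak of an \textbf{affine basis} when every member has a unique such decomposition with coefficients summing to one.\footnote{An affine basis becomes a polytopal basis when the ambient space is placed at height one in a space of one more dimension. The standard simplices are usually presented in this way; see \cite[Section~4.4]{BC}.} The model example is the braid arrangement, for which the faces of the standard simplex form a basis \cite{DK,ABD}.

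Backman--Castillo \cite{BC} recognized these faces as truncations of the simplex, and replaced the simplex by any simple polytope $\sS$, called the seed, having the origin in its interior. Their main result \cite[Theorem~1.1]{BC} states that sufficiently shallow truncations of the faces of $\sS$ form a polytopal basis for the barycentric subdivision $\Psi$ of the normal fan of $\sS$, and that their Minkowski sum has normal fan $\Psi$. If $\sS$ is smooth with primitive edges, they may take the truncations to be \textbf{deep}, i.e.\ to reach the nearest vertex, and these are then \textbf{flat}: each is the convex hull of the vertices outside the truncated face. They extend the result to building sets \cite[Theorem~1.2]{BC}. Throughout, their truncation directions are \textbf{central}, meaning that each is a sum of facet normals.

As they point out \cite[Section~5.1]{BC}, the construction breaks down for a nonsimple seed, since the truncation of a single face need not belong to $\Def(\Psi)$. This already happens for an edge of the octahedron. We repair it by the following rule.
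\begin{center}
\textbf{After truncating a face, truncate each of its own faces as little as convexity allows.}
\end{center}
The faces are treated in order of decreasing dimension, and every depth is determined by the earlier ones. We call the result a \textbf{saturated truncation} (Definition~\ref{def:str}). It is available for all depths up to a sharp threshold, at which we again call it deep. Our first main result is the following.

\begin{theorem}[\ref{thm:basis}, \ref{thm:simple}]\label{intro:main}
Let $\sS$ be any full-dimensional polytope, and let $\Psi$ be the barycentric subdivision of its normal fan with respect to any choice of directions.
\begin{enumerate}
\item For all sufficiently small $\epsilon>0$, the saturated truncations of depth $\epsilon$ form a polytopal basis for $\Def(\Psi)$. Their Minkowski sum has normal fan $\Psi$, and one can select an indecomposable summand of each so as to obtain another polytopal basis.
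\item For every choice of depths, including the deep ones, $\sS$ and its saturated truncations form an affine basis for $\Def(\Psi)$.
\item Suppose that $\sS$ is simple, the origin is in its interior, and the directions are central. Then the saturated truncations are the ordinary ones, and they form a polytopal basis for every choice of depths, except when $\sS$ is a simplex and all of its facets are truncated deeply.
\end{enumerate}
\end{theorem}

Thus simplicity is not needed for a truncation basis, and smoothness and primitivity are not needed for a basis of deep truncations. The same polytopes also handle partial subdivisions.

\begin{theorem}[\ref{thm:building}]
Let $\rB$ be a building set of faces of any full-dimensional polytope. Theorem~\ref{intro:main} remains true if $\Psi$ is replaced by the stellar subdivision of the normal fan along $\rB$, and only the saturated truncations of the faces in $\rB$ are used.
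\end{theorem}

Some modification of the ordinary truncations is unavoidable, since they lie in the deformation cone only in the setting of \cite{BC}.

\begin{theorem}[\ref{thm:sharp}]
In dimension at least three, the ordinary shallow truncations of $\sS$ all belong to $\Def(\Psi)$ if and only if $\sS$ is simple and the directions are central up to rescaling.
\end{theorem}

Nonsimple seeds are useful even for familiar fans. Ardila--Castillo--Eur--Postnikov \cite{ACEP} asked for an analogue of the simplicial basis for an arbitrary Coxeter arrangement, that is, for a natural family of extremal rays which generates its deformation cone under signed sums. Answers in type $B$ were given by Bastidas \cite{Bas}, Padrol--Pilaud--Ritter \cite{PPR}, Eur--Fink--Larson--Spink \cite{EFLS}, and Backman--Castillo, who also treated $H_3$ by computation \cite[Section~8.1]{BC}. We obtain a uniform answer from seeds whose $2$-faces are triangles. Apart from simplices, such seeds are never simple.

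\begin{theorem}[\ref{thm:flat}, \ref{thm:indec}, \ref{cor:linear}]
Let $W$ be an irreducible finite reflection group and let $\sS$ be a fundamental weight polytope of $W$. For each ray $\omega$ of the Coxeter fan, let $\sP_\omega$ be the convex hull of the vertices of $\sS$ which do not minimize $\omega$.
\begin{enumerate}
\item The $\sP_\omega$ are the deep saturated truncations of $\sS$ along a building set. Together with $\sS$, they form a $W$-invariant affine basis for the deformation cone of the Coxeter fan.
\item If the $2$-faces of $\sS$ are triangles, then every $\sP_\omega$ is indecomposable. Such a seed exists whenever $W$ has rank at least three, and outside type $A$ it can be chosen so that the $\sP_\omega$ alone form a polytopal basis.
\end{enumerate}
\end{theorem}

Our proof of linear independence is the triangularity argument of \cite{BC}, which in turn follows Backman--Eur--Simpson \cite{BES}. The new ingredient is the recursion which supplies a triangular family inside the deformation cone. Choosing generators by successive minimization has a precedent in Lipman's special $*$-simple complete ideals \cite{Lip}, although we use no results from that theory.

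\subsection*{Future work}
The selection of summands in Theorem~\ref{intro:main} cannot always respect the symmetries of $\sS$ (Remark~\ref{rem:hexagon}). We do not know whether $\Def(\Psi)$ always has some other indecomposable basis which does. Ardila--Castillo--Eur--Postnikov also ask for the mixed volumes of their desired generators, and we have not computed those of the $\sP_\omega$.

\section{Preliminaries}

We work in $\R^d$ with $d\geq2$, and we do not assume rationality. The \textbf{support function} of a polytope $\sP$ is $h_\sP(u)=\min_{x\in\sP}u\cdot x$. It is concave in $u$ and additive in $\sP$. For a complete fan $\Gamma$ of pointed cones, let $\PL(\Gamma)$ be the space of functions which are linear on each cone. We identify $\Def(\Gamma)$ with the set of concave functions in $\PL(\Gamma)$. Such a function $f$ is the support function of the polytope cut out by the inequalities $u\cdot x\geq f(u)$, where $u$ runs over the ray generators.

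If $\Gamma$ is simplicial, the values of $f\in\PL(\Gamma)$ on the ray generators are coordinates on $\PL(\Gamma)$. A polytopal (respectively, affine) basis is then a subset of $\Def(\Gamma)$ which is a linear (respectively, affine) basis of $\PL(\Gamma)$. A polytope is \textbf{indecomposable} if each of its Minkowski summands is a translate of a nonnegative multiple of it. Every polytope is a finite sum of indecomposable ones, and $\Def(\Gamma)$ is closed under passing to summands.

We use the standard wall-crossing criterion; see \cite[Section~6.1]{CLS}. Consider a simplicial fan with convex support, and two maximal cones $\Cone(u,w_1,\dots,w_m)$ and $\Cone(u',w_1,\dots,w_m)$ which share a wall. There is a relation $au+bu'=\sum_jc_jw_j$ with $a,b>0$. The \textbf{bend} of a piecewise linear function $f$ at this wall is
\[
\sum_jc_jf(w_j)-af(u)-bf(u').
\]
Then $f$ is concave if and only if all its bends are nonnegative. If the fan is complete and all bends are positive, it is the normal fan of the corresponding polytope.

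\begin{lemma}\label{lem:general}
Let $\sP_1,\dots,\sP_N$ be a polytopal basis for a complete simplicial fan $\Gamma$. Then $\sum_i\sP_i$ has normal fan $\Gamma$. Moreover, there are indecomposable summands $\sQ_i$ of $\sP_i$ such that $\sQ_1,\dots,\sQ_N$ is a polytopal basis.
\end{lemma}

\begin{proof}
Each bend is a nonzero linear functional which is nonnegative on the basis, so it is positive on the sum. Next, write every $\sP_i$ as a sum of indecomposable polytopes and expand the nonzero determinant $\det(h_{\sP_1},\dots,h_{\sP_N})$ multilinearly. At least one term is nonzero.
\end{proof}

\begin{notation}
From now on $\sS\subset\R^d$ is a full-dimensional polytope with inner normal fan $\Sigma$. Faces of $\sS$ are understood to be nonempty and proper. The normal cone of a face $\sF$ is $\sigma_\sF$, so $\sH\subseteq\sF$ if and only if $\sigma_\sH\supseteq\sigma_\sF$. We fix an arbitrary \textbf{direction} $u_\sF=u_{\sigma_\sF}$ in the relative interior of each $\sigma_\sF$, and put $u_{\{0\}}=0$. The directions are \textbf{central} if $u_\sF=\sum_\sG u_\sG$, with the sum taken over the facets $\sG\supseteq\sF$. The \textbf{barycentric subdivision} $\Psi$ is the simplicial refinement of $\Sigma$ whose cones are spanned by the directions of chains of faces. The affine function
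\[
\ell_\sF(x)=u_\sF\cdot x-h_\sS(u_\sF)
\]
is nonnegative on $\sS$ and vanishes there exactly on $\sF$. The ordinary truncation is $\Tr_\epsilon[\sS,\sF]=\{x\in\sS\mid\ell_\sF(x)\geq\epsilon\}$. It is \textbf{shallow} if $0<\epsilon<\ell_\sF(v)$ for every vertex $v\notin\sF$.
\end{notation}

\section{Saturated truncations}

\subsection{Concavity on a normal cone}

Let $\sigma\in\Sigma$ have dimension $k\geq2$. A \textbf{flag} of $\sigma$ is a chain of faces $\phi=(\sigma_0\subset\sigma_1\subset\dots\subset\sigma_k=\sigma)$ with $\dim\sigma_j=j$. Exactly one face $\sigma_{k-1}'\neq\sigma_{k-1}$ lies strictly between $\sigma_{k-2}$ and $\sigma$. The vectors $u_{\sigma_1},\dots,u_{\sigma_{k-2}}$ form a basis of $\Span\sigma_{k-2}$. Modulo this span, $\sigma$ is a two-dimensional cone generated by $u_{\sigma_{k-1}}$ and $u_{\sigma'_{k-1}}$, with $u_\sigma$ in its interior. Hence there is a unique relation
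\begin{equation}\label{eq:relation}
u_\sigma=a\,u_{\sigma_{k-1}}+b\,u_{\sigma'_{k-1}}+\sum_{j=1}^{k-2}c_j\,u_{\sigma_j},
\end{equation}
and $a,b>0$. For a function $f$ we set
\[
L_\phi(f)=a\,f(u_{\sigma_{k-1}})+b\,f(u_{\sigma'_{k-1}})+\sum_{j=1}^{k-2}c_j\,f(u_{\sigma_j}).
\]
This depends only on the restriction of $f$ to the relative boundary of $\sigma$.

\begin{lemma}\label{lem:concave}
Let $\sigma\in\Sigma$, and let $f$ be linear on each cone of $\Psi$ contained in $\sigma$. Then $f$ is concave on $\sigma$ if and only if $f(u_\kappa)\geq L_\phi(f)$ for every face $\kappa$ of $\sigma$ with $\dim\kappa\geq2$ and every flag $\phi$ of $\kappa$.
\end{lemma}

\begin{proof}
The maximal cones of $\Psi$ in $\sigma$ correspond to the flags of $\sigma$. Two of them share a wall exactly when the flags differ in a single term $\sigma_{m-1}$, where $2\leq m\leq\dim\sigma$. The relation at this wall is \eqref{eq:relation} for the initial segment $\phi$ ending in $\kappa=\sigma_m$, so the bend is $f(u_\kappa)-L_\phi(f)$. Every flag of every such face occurs as an initial segment.
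\end{proof}

Each of these inequalities is a lower bound for the value at the largest cone involved. We can therefore satisfy them one cone at a time.

\subsection{Shallow and deep saturated truncations}

\begin{definition}\label{def:str}
For a face $\sF$, define $\zeta_\sF\in\PL(\Psi)$ by recursion on $\dim\sigma$:
\begin{equation}\label{eq:zeta}
\zeta_\sF(u_\sigma)=
\begin{cases}
0,&\sigma\not\supseteq\sigma_\sF,\\
1,&\sigma=\sigma_\sF,\\
\max\{L_\phi(\zeta_\sF)\mid\phi\text{ a flag of }\sigma\},&\sigma\supsetneq\sigma_\sF.
\end{cases}
\end{equation}
The \textbf{saturated truncation} of $\sS$ along $\sF$ at depth $\epsilon$ is
\[
\STr_\epsilon[\sS,\sF]=\{x\in\sS\mid\ell_\sH(x)\geq\epsilon\,\zeta_\sF(u_\sH)\text{ for every face }\sH\subseteq\sF\}.
\]
\end{definition}

The definition involves no choices beyond the directions, so it commutes with every linear symmetry of $\sS$ which permutes them. Rescaling the directions only rescales the depth.

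\begin{proposition}\label{prop:depth}
The function $\zeta_\sF$ is nonnegative, and it is concave on every cone of $\Sigma$. The set of $\epsilon\geq0$ for which $h_\sS+\epsilon\zeta_\sF$ is concave is an interval $[0,\delta_\sF]$, where
\begin{equation}\label{eq:delta}
0<\delta_\sF\leq\min\{\ell_\sF(v)\mid v\notin\sF\text{ a vertex of }\sS\}.
\end{equation}
For $\epsilon$ in this interval, $h_\sS+\epsilon\zeta_\sF$ is the support function of $\STr_\epsilon[\sS,\sF]$, which therefore lies in $\Def(\Psi)$.
\end{proposition}

\begin{proof}
We check the inequalities of Lemma~\ref{lem:concave}. If $\kappa\supsetneq\sigma_\sF$, they hold by definition. Otherwise no proper face of $\kappa$ contains $\sigma_\sF$, so $L_\phi(\zeta_\sF)=0\leq\zeta_\sF(u_\kappa)$. Thus $\zeta_\sF$ is concave on each cone of $\Sigma$. It is nonnegative on the rays of $\Sigma$, and hence everywhere.

A wall of $\Psi$ either meets the interior of a maximal cone of $\Sigma$ or lies in a wall of $\Sigma$. In the first case, the bend of $h_\sS$ is zero and that of $\zeta_\sF$ is nonnegative. In the second case, the bend of $h_\sS$ is positive. So the admissible $\epsilon$ form a closed interval which starts at $0$ and has positive length.

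For admissible $\epsilon$, the polytope with support function $h_\sS+\epsilon\zeta_\sF$ is cut out by $\ell_\sH\geq\epsilon\zeta_\sF(u_\sH)$ for all faces $\sH$. It lies in $\sS$ because $\zeta_\sF\geq0$, and the inequalities with $\sH\not\subseteq\sF$ hold on all of $\sS$. Hence it equals $\STr_\epsilon[\sS,\sF]$. If $v\notin\sF$ is a vertex, the minimum of $\ell_v$ on this polytope is $0$, so the polytope contains $v$. This forces $\epsilon\leq\ell_\sF(v)$.
\end{proof}

We only consider depths $0<\epsilon\leq\delta_\sF$, and we call $\STr_{\delta_\sF}[\sS,\sF]$ the \textbf{deep} saturated truncation.

\begin{example}\label{ex:octahedron}
Let $\sS=\Conv\{\pm e_1,\pm e_2,\pm e_3\}$, with facet normals $(\pm1,\pm1,\pm1)$ and central directions. If $\mathsf E,\mathsf E'$ are the two edges of a facet $\sG$ at a vertex $v$, then \eqref{eq:relation} reads $u_v=2u_{\mathsf E}+2u_{\mathsf E'}-4u_\sG$. For the edge $\sF=[e_1,e_2]$ we get $\zeta_\sF(u_{e_1})=\zeta_\sF(u_{e_2})=2$, and so
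\[
\STr_\epsilon[\sS,\sF]=\{x\in\sS\mid \max(x_1+x_2,\,x_1,\,x_2)\leq1-\epsilon/2\}.
\]
The ordinary truncation bounds only $x_1+x_2$. At $\epsilon=2$ we reach the tetrahedron spanned by the four vertices outside $\sF$. This is the deep saturated truncation, as a case of Theorem~\ref{thm:flat}.
\end{example}

\subsection{Direct sums and simple seeds}

We write $\sigma=\sigma'\oplus\sigma''$ if $\sigma=\sigma'+\sigma''$ and the spans of $\sigma'$ and $\sigma''$ are independent. The faces of $\sigma$ are then the cones $\kappa'\oplus\kappa''$, where $\kappa'$ is a face of $\sigma'$ and $\kappa''$ is a face of $\sigma''$.

\begin{lemma}\label{lem:sum}
Let $\sigma=\sigma'\oplus\sigma''\in\Sigma$, and suppose that $u_{\kappa'\oplus\kappa''}=u_{\kappa'}+u_{\kappa''}$ for all faces $\kappa'\oplus\kappa''$ of $\sigma$. If $\sigma_\sF\subseteq\sigma'$, then $\zeta_\sF(u_\sigma)=\zeta_\sF(u_{\sigma'})$.
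\end{lemma}

\begin{proof}
Let $\pi\colon\sigma\to\sigma'$ be the projection and let $g=\zeta_\sF\circ\pi$. Then $g$ is concave. Since $\pi(u_{\kappa'\oplus\kappa''})=u_{\kappa'}$, the map $\pi$ sends each cone of $\Psi$ in $\sigma$ into a cone of $\Psi$, so $g$ is linear on these cones.

We prove $g(u_\kappa)=\zeta_\sF(u_\kappa)$ by induction on the dimension of $\kappa=\kappa'\oplus\kappa''$. This is clear if $\kappa''=\{0\}$, and both sides vanish if $\sigma_\sF\not\subseteq\kappa'$. In the remaining case $\kappa\supsetneq\sigma_\sF$, so induction and Lemma~\ref{lem:concave} give
\[
\zeta_\sF(u_\kappa)=\max_\phi L_\phi(g)\leq g(u_\kappa).
\]
Choose facets $\rho'$ of $\kappa'$ and $\rho''$ of $\kappa''$, and a flag $\phi$ ending in $\rho'\oplus\rho''\subset\kappa'\oplus\rho''\subset\kappa$. Its relation is $u_\kappa=u_{\kappa'\oplus\rho''}+u_{\rho'\oplus\kappa''}-u_{\rho'\oplus\rho''}$. Therefore $L_\phi(g)=\zeta_\sF(u_{\kappa'})+\zeta_\sF(u_{\rho'})-\zeta_\sF(u_{\rho'})=g(u_\kappa)$, and equality holds.
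\end{proof}

The next statement shows that our notions agree with those of \cite{BC} in their setting.

\begin{proposition}\label{prop:simple}
Suppose that $\sS$ is simple and the directions are central. Then $\zeta_\sF(u_\sH)=1$ for all $\sH\subseteq\sF$, we have $\STr_\epsilon[\sS,\sF]=\Tr_\epsilon[\sS,\sF]$, and the upper bound in \eqref{eq:delta} is attained.
\end{proposition}

\begin{proof}
For $\sH\subseteq\sF$, the cone $\sigma_\sF$ is a direct summand of the simplicial cone $\sigma_\sH$, so the first claim follows from Lemma~\ref{lem:sum}. The second follows because $\ell_\sH=\sum_{\sG\supseteq\sH}\ell_\sG\geq\ell_\sF$ on $\sS$, where $\sG$ denotes a facet.

Let $\epsilon$ be the upper bound in \eqref{eq:delta}. We show that $\Tr_\epsilon[\sS,\sF]$ has support function $h_\sS+\epsilon\zeta_\sF$. On $\sigma_v$ for a vertex $v\notin\sF$ this is clear, since $v$ survives the truncation. Let $v\in\sF$ and $u=\sum_{\sG\ni v}t_\sG u_\sG\in\sigma_v$. The maximal cones of $\Psi$ in $\sigma_v$ are given by the orderings of the $t_\sG$, so $\zeta_\sF(u)=\min_{\sG\supseteq\sF}t_\sG$. For $x$ in the truncation,
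\[
u\cdot x-h_\sS(u)=\sum_{\sG\ni v}t_\sG\ell_\sG(x)\geq\epsilon\min_{\sG\supseteq\sF}t_\sG.
\]
Take the edge at $v$ which leaves a facet attaining this minimum. Its other endpoint is outside $\sF$, so it contains a point with $\ell_\sF=\epsilon$. At that point equality holds.
\end{proof}

\section{Bases for barycentric subdivisions}

\subsection{Arbitrary seeds}

\begin{lemma}\label{lem:triangular}
The functions $\zeta_\sF$ form a basis of $\PL(\Psi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, the square matrix $(\zeta_\sF(u_\sH))$ is unitriangular when the faces are listed by dimension.
\end{proof}

We may thus define real numbers $c_\sF$ by $h_\sS=\sum_\sF c_\sF\zeta_\sF$. For a facet $\sG$, evaluation at $u_\sG$ gives $c_\sG=h_\sS(u_\sG)=-\ell_\sG(0)$.

\begin{theorem}\label{thm:basis}
Let $\sS$ be any full-dimensional polytope, with any directions. Choose depths $0<\epsilon_\sF\leq\delta_\sF$ and put $\mathsf T_\sF=\STr_{\epsilon_\sF}[\sS,\sF]$.
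\begin{enumerate}
\item The polytopes $\mathsf T_\sF$ together with $\sS$ form an affine basis for $\Def(\Psi)$. Omitting $\mathsf T_\sG$, for any one facet $\sG$ whose hyperplane misses the origin, leaves a polytopal basis.
\item The polytopes $\mathsf T_\sF$ alone form a polytopal basis if and only if
\begin{equation}\label{eq:D}
D\coloneqq1+\sum_\sF\frac{c_\sF}{\epsilon_\sF}\neq0.
\end{equation}
If all depths equal $\epsilon$, this holds for all but at most one $\epsilon$, and in particular for all small $\epsilon$.
\item Each of these polytopal bases has a Minkowski sum with normal fan $\Psi$, and remains a basis when its members are replaced by suitable indecomposable summands.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:depth}, $\mathsf T_\sF\in\Def(\Psi)$ and $h_{\mathsf T_\sF}-h_\sS=\epsilon_\sF\zeta_\sF$. These differences form a linear basis by Lemma~\ref{lem:triangular}, which gives the affine basis. After omitting $\mathsf T_\sG$, the span still contains $h_\sS$ and every $\zeta_\sF$ with $\sF\neq\sG$. As $c_\sG\neq0$, it also contains $\zeta_\sG$. This proves (1).

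In the basis $(\epsilon_\sF\zeta_\sF)$, the matrix of the functions $h_{\mathsf T_\sF}$ is the identity plus a matrix all of whose columns equal $(c_\sF/\epsilon_\sF)_\sF$. Its determinant is $D$, which proves (2). Item (3) is Lemma~\ref{lem:general}.
\end{proof}

\begin{remark}\label{rem:hexagon}
The summands in (3) cannot always be chosen equivariantly. The obstruction is the hexagon considered in \cite[Section~7.4]{BC}. Let $\sS$ be a regular hexagon centered at the origin, with unit facet normals and central directions. Its edge truncations are deformations of $\sS$, so their indecomposable summands are points, segments, or equilateral triangles. The six rotations of such a summand fall into at most three translation classes. Their support functions therefore span a space of dimension at most $3+2=5$.
\end{remark}

\subsection{Simple seeds}

For simple seeds we can decide \eqref{eq:D} over the whole range of depths.

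\begin{theorem}\label{thm:simple}
Let $\sS$ be simple with the origin in its interior, let the directions be central, and let $0<\epsilon_\sF\leq\delta_\sF$. The truncations $\Tr_{\epsilon_\sF}[\sS,\sF]$ fail to be a polytopal basis for $\Def(\Psi)$ if and only if $\sS$ is a simplex and $\epsilon_\sG=\delta_\sG$ for every facet $\sG$.
\end{theorem}

\begin{proof}
Below, $\sG$ runs over the $m$ facets of $\sS$. We have $h_\sS(u_\sH)=\sum_{\sG\supseteq\sH}h_\sS(u_\sG)$ for every face $\sH$, so Proposition~\ref{prop:simple} gives $h_\sS=-\sum_\sG\ell_\sG(0)\zeta_\sG$. Put $\Lambda=\sum_\sG\ell_\sG/\delta_\sG$. Since every $\ell_\sG(0)$ is positive,
\[
D=1-\sum_\sG\frac{\ell_\sG(0)}{\epsilon_\sG}\leq1-\Lambda(0),
\]
with equality exactly when all facet truncations are deep. Each vertex $v$ lies outside $m-d$ facets, and $\ell_\sG(v)\geq\delta_\sG$ for each of them. Hence the affine function $\Lambda$ is at least $m-d$ on $\sS$. If $\sS$ is not a simplex, then $m-d\geq2$ and $D\leq-1$. If $\sS$ is a simplex, then $\Lambda=1$ at every vertex by Proposition~\ref{prop:simple}, so $\Lambda(0)=1$.
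\end{proof}

\subsection{The range of ordinary truncations}

\begin{theorem}\label{thm:sharp}
Let $d\geq3$. Every face of $\sS$ has an ordinary shallow truncation in $\Def(\Psi)$ if and only if $\sS$ is simple and the directions become central after multiplication by positive scalars. In that case all ordinary shallow truncations lie in $\Def(\Psi)$.
\end{theorem}

\begin{proof}
Sufficiency and the last sentence follow from Propositions~\ref{prop:depth} and~\ref{prop:simple}. For necessity, let $\sigma\in\Sigma$ have dimension at least three, let $\tau=\sigma_\sF$ be a facet of $\sigma$, and let $\sigma_\sG$ be a ray of $\sigma$ outside $\tau$. The facet $\sG$ meets $\sF$, and it is not contained in $\sF$ because $\dim\tau\geq2$. So the hyperplane of a shallow truncation of $\sF$ has vertices of $\sG$ strictly on both sides. It cuts $\sG$ in a ridge of the truncation, whose normal cone is $\Cone(u_\tau,u_\sG)$.

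By assumption this normal cone is a union of cones of $\Psi$. Thus it contains $\Cone(u_\tau,u_\kappa)$ for some nonzero $\kappa\neq\tau$ comparable with $\tau$. As $u_\kappa\in\sigma\setminus\tau$, we must have $\kappa=\sigma$. Therefore
\begin{equation}\label{eq:coplanar}
u_\sigma=a\,u_\tau+b\,u_\sG\qquad\text{with }a,b>0.
\end{equation}
If $\sigma_{\sG'}$ were a second ray of $\sigma$ outside $\tau$, then $u_\sG$ and $u_{\sG'}$ would lie in the plane $\Span(u_\tau,u_\sigma)$, on the same side of $\R u_\tau$. One of them would be a positive combination of the other and $u_\tau$, and so would not span a ray of $\sigma$. Hence $\sigma$ has exactly one more ray than $\tau$. By induction on dimension $\Sigma$ is simplicial, so $\sS$ is simple.

Write $u_\sigma=\sum_iw_{\sigma,i}u_i$ in terms of the directions $u_i$ of the rays of $\sigma$. By \eqref{eq:coplanar}, the ratio $w_{\sigma,i}/w_{\sigma,j}$ is unchanged on passing to a facet of $\sigma$ containing $u_i$ and $u_j$. It therefore equals a number $q_{ij}>0$ independent of $\sigma$, and $q_{ij}q_{jk}=q_{ik}$ on every three-dimensional cone. So $\log q$ is a $1$-cocycle on the triangulation of the $(d-1)$-sphere defined by $\Sigma$. Since $d\geq3$, it is a coboundary: $q_{ij}=\lambda_i/\lambda_j$ with all $\lambda_i>0$. Each $u_\sigma$ is then a positive multiple of $\sum_{u_i\in\sigma}\lambda_iu_i$.
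\end{proof}

\section{Building sets}

Let $\rB$ be a set of nonzero cones of $\Sigma$, which we also regard as a set of faces of $\sS$. The \textbf{factors} of $\sigma\in\Sigma$ are the maximal members of $\rB$ contained in $\sigma$. We call $\rB$ a \textbf{building set} if every nonzero cone of $\Sigma$ is the direct sum of its factors.\footnote{This is \cite[Definition~2.2]{FK} for the face poset of $\Sigma$. Indeed, a product decomposition of the face lattice of a cone partitions its rays and is additive on dimensions, so it comes from a direct sum.} A subset of $\rB$ is \textbf{nested} if each of its antichains with at least two elements has a join in $\Sigma$, and that join is not in $\rB$.

Choose arbitrary directions $u_\sigma$ for $\sigma\in\rB$. Let $\Gamma_\rB$ be obtained from $\Sigma$ by stellar subdivisions at these vectors, in order of decreasing dimension of $\sigma$. We need two results of Feichtner--Kozlov. First, $\Gamma_\rB$ is simplicial, and its cones are spanned by the directions of the nested sets \cite[Theorem~4.10]{FK}. Second, the factors of the cones in any chain of $\Sigma$ together form a nested set \cite[Proposition~2.8]{FK}. For polytopal realizations of these nested set complexes, see Mantovani--Padrol--Pilaud \cite{MPP}.

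We extend the directions to all of $\Sigma$ by setting
\begin{equation}\label{eq:extend}
u_\sigma=u_{\sigma^1}+\dots+u_{\sigma^m},\qquad\text{where $\sigma^1,\dots,\sigma^m$ are the factors of $\sigma$},
\end{equation}
and we form $\Psi$ and the saturated truncations with these directions. Central directions satisfy \eqref{eq:extend} for every $\rB$, so in that case one family of polytopes serves all building sets.

\begin{lemma}\label{lem:restrict}
The fan $\Psi$ refines $\Gamma_\rB$, and $\{\zeta_\sF\mid\sF\in\rB\}$ is a basis of $\PL(\Gamma_\rB)$.
\end{lemma}

\begin{proof}
By \eqref{eq:extend}, the cone of $\Psi$ given by a chain lies in the cone of $\Gamma_\rB$ given by the factors of that chain. This proves the refinement.

Fix $\sF\in\rB$ and a cone $\sigma$ with factors $\sigma^1,\dots,\sigma^m$. We claim that
\begin{equation}\label{eq:additive}
\zeta_\sF(u_\sigma)=\zeta_\sF(u_{\sigma^1})+\dots+\zeta_\sF(u_{\sigma^m}).
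\end{equation}
If $\sigma_\sF\not\subseteq\sigma$, both sides vanish. Otherwise $\sigma_\sF$ lies in exactly one factor $\sigma'$, and we let $\sigma''$ be the sum of the others. Any member of $\rB$ in a face $\kappa'\oplus\kappa''$ of $\sigma'\oplus\sigma''$ lies in a factor of $\sigma$, hence in $\kappa'$ or in $\kappa''$. So the factors of $\kappa'\oplus\kappa''$ are those of $\kappa'$ together with those of $\kappa''$. Thus Lemma~\ref{lem:sum} applies and gives \eqref{eq:additive}.

Let $f\in\PL(\Gamma_\rB)$ agree with $\zeta_\sF$ on the rays of $\Gamma_\rB$. The factors of $\sigma$ are nested, so $f$ also satisfies \eqref{eq:additive}. Hence $f$ and $\zeta_\sF$ agree on all rays of $\Psi$, and $\zeta_\sF=f\in\PL(\Gamma_\rB)$. These functions are independent by Lemma~\ref{lem:triangular}, and there are $|\rB|=\dim\PL(\Gamma_\rB)$ of them.
\end{proof}

\begin{theorem}\label{thm:building}
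Let $\rB$ be a building set for $\sS$. Theorems~\ref{thm:basis} and~\ref{thm:simple} hold with $\Gamma_\rB$ in place of $\Psi$ and with $\sF$ ranging over $\rB$.
\end{theorem}

\begin{proof}
Since $\Gamma_\rB$ refines $\Sigma$, we have $h_\sS\in\PL(\Gamma_\rB)$. Lemma~\ref{lem:restrict} now shows that $c_\sF=0$ for $\sF\notin\rB$, and that $\mathsf T_\sF\in\Def(\Gamma_\rB)$ for $\sF\in\rB$. Every facet belongs to $\rB$. Both proofs therefore apply, with Lemma~\ref{lem:restrict} in place of Lemma~\ref{lem:triangular}.
\end{proof}

\section{Weight polytopes}

In this section we solve the recursion \eqref{eq:zeta} for fundamental weight polytopes. We refer to \cite{Hum} for reflection groups. The description of the faces of weight polytopes which emerges below is classical; see \cite{Max} and \cite[Section~6]{ACEP}.

\subsection{The Coxeter fan from a building set}

Let $W$ be an irreducible finite reflection group of rank $d$ acting on $\R^d$, with simple roots $\alpha_i$, simple reflections $s_i$, and fundamental chamber $C=\{y\mid\alpha_i\cdot y\geq0\text{ for all }i\}$. The Coxeter diagram is a tree, which we root at a node $r$. Write $k\preceq j$ if $k$ lies on the path from $r$ to $j$, and let $p(j)$ be the parent of $j\neq r$. Let $W_{\succ j}$ be generated by the $s_k$ with $k\succ j$.

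Choose $v_0$ with $\alpha_r\cdot v_0<0$ and $\alpha_j\cdot v_0=0$ for $j\neq r$. The \textbf{fundamental weight polytope} is $\sS=\Conv(Wv_0)$. Put $\alpha^\vee=2\alpha/(\alpha\cdot\alpha)$. Working away from $r$, we rescale the simple roots by positive factors so that
\begin{equation}\label{eq:normalize}
\alpha_r^\vee\cdot v_0=-1,\qquad\alpha_j^\vee\cdot\alpha_{p(j)}=-1\quad(j\neq r).
\end{equation}
The points $v_j=v_0+\sum_{k\preceq j}\alpha_k$ are vertices of $\sS$, because $v_r=s_rv_0$ and $v_j=s_jv_{p(j)}$.

Let $(\omega_j)$ be the basis dual to $(\alpha_j)$. The set $\Omega=\bigcup_jW\omega_j$ contains exactly one generator of each ray of the Coxeter fan. For $\omega\in\Omega$, let $\sF_\omega$ be the face of $\sS$ minimizing $\omega$, and abbreviate $\sF_j=\sF_{\omega_j}$.

\begin{lemma}\label{lem:vertices}
Every vertex of $\sS$ has the form $v=v_0+\sum_kt_k\alpha_k$ with all $t_k\geq0$. If $t_j>0$, then $t_k\geq1$ for all $k\preceq j$.
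\end{lemma}

\begin{proof}
Order the finitely many vertices by $\sum_kt_k$ and use induction. The orbit meets $-C$ only in $v_0$, so for $v\neq v_0$ there is a $j$ with $\alpha_j\cdot v>0$. Then $v'=s_jv$ is an earlier vertex, with coordinates $t'_k$, and $v=v'+m\alpha_j$ where $m=-\alpha_j^\vee\cdot v'>0$. If $t'_j>0$, the claim for $v'$ implies the claim for $v$. If $t'_j=0$, then $t'_c=0$ for every child $c$ of $j$. By \eqref{eq:normalize}, either $j=r$ and $m=1$, or $m=t'_{p(j)}$. In the latter case $t'_{p(j)}>0$, so $t'_k\geq1$ for all $k\preceq p(j)$, and in particular $m\geq1$.
\end{proof}

Thus $v_0$ minimizes every $y\in C$, and the Coxeter fan refines $\Sigma$. The vertices of $\sF_j$ are those with $t_j=0$. We also see that $\sF_k\subseteq\sF_j$ if $k\preceq j$, while $v_j\in\sF_k\setminus\sF_j$ if $k\not\preceq j$.

\begin{lemma}\label{lem:rays}
Let $\omega\in W\omega_i$ and suppose that $v_0\in\sF_\omega$. There is a node $j=j(\omega)\preceq i$ such that
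\begin{enumerate}
\item $\omega\in W_{\succ j}\,\omega_i$ and $\omega\in\Span\{\omega_k\mid k\succeq j\}$;
\item $v_j\notin\sF_\omega$, and $\sF_k\subseteq\sF_\omega$ if and only if $k\preceq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in the previous proof, $\omega$ is reached from $\omega_i$ by a sequence of simple reflections, each of which subtracts a positive multiple of a simple root. Let $K$ be the set of nodes used, so $\omega=\omega_i-\sum_{k\in K}b_k\alpha_k$ with $b_k>0$. A node other than $i$ can first be used only after one of its neighbors. Hence $K$ is empty or is a subtree containing $i$. Since $\omega\cdot v_0=h_\sS(\omega)=\omega_i\cdot v_0$, we have $r\notin K$.

Let $j=i$ if $K$ is empty, and otherwise let $j$ be the parent of the least node of $K$. All nodes of $K$ are then $\succ j$, we have $\alpha_j\cdot\omega>0$, and $\alpha_k\cdot\omega=0$ unless $k\succeq j$. This proves (1), and it shows that $\omega\cdot(v_j-v_0)>0$, i.e.\ $v_j\notin\sF_\omega$. By Lemma~\ref{lem:vertices}, a vertex of $\sF_j$ has $t_k=0$ for all $k\succeq j$, so it lies in $\sF_\omega$. Thus $\sF_k\subseteq\sF_j\subseteq\sF_\omega$ for $k\preceq j$. For any other $k$, we have $v_j\in\sF_k\setminus\sF_\omega$.
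\end{proof}

\begin{proposition}\label{prop:coxeter}
The faces $\sF_\omega$, for $\omega\in\Omega$, are distinct and form a building set $\rB$. With the directions $u_{\sF_\omega}=\omega$, the fan $\Gamma_\rB$ is the Coxeter fan.
\end{proposition}

\begin{proof}
Suppose that $\sF_\omega=\sF_{\omega'}$ with $\omega\in W\omega_i$ and $\omega'\in W\omega_k$. We may assume that $\omega'=\omega_k$. Lemma~\ref{lem:rays} gives $k\preceq j(\omega)\preceq i$, and by symmetry $i\preceq k$. So $j(\omega)=i=k$ and $\omega\in W_{\succ k}\,\omega_k=\{\omega'\}$.

Up to the action of $W$, any face $\sF$ minimizes a nonzero vector of $C$. It is therefore an intersection $\bigcap_{a\in A}\sF_a$, where we may take $A$ to be a nonempty antichain. The cone $\sigma_\sF$ is generated by those $\omega\in\Omega$ with $\sF\subseteq\sF_\omega$. For such an $\omega$ we have $v_{j(\omega)}\notin\sF$, so $a\preceq j(\omega)$ for some $a\in A$. By Lemma~\ref{lem:rays}, $\sigma_{\sF_\omega}\subseteq\sigma_{\sF_a}$ and $\omega\in V_a\coloneqq\Span\{\omega_k\mid k\succeq a\}$. The case $A=\{a\}$ shows that $\sigma_{\sF_a}\subseteq V_a$. As $A$ is an antichain, the spaces $V_a$ are independent. Hence $\sigma_\sF=\bigoplus_{a\in A}\sigma_{\sF_a}$, and these summands are the factors of $\sigma_\sF$. So $\rB$ is a building set.

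The argument applies to every nonempty antichain $A$. It shows that the join of the $\sigma_{\sF_a}$ exists and is not in $\rB$ when $|A|\geq2$. So the $d$ cones $\sigma_{\sF_j}$ form a nested set, and $C\in\Gamma_\rB$. By symmetry every chamber belongs to $\Gamma_\rB$, and the two complete fans coincide.
\end{proof}

\subsection{Flat truncations}

For $\omega\in\Omega$, let $\sP_\omega$ be the convex hull of the vertices of $\sS$ outside $\sF_\omega$, and write $\zeta_\omega=\zeta_{\sF_\omega}$.

\begin{theorem}\label{thm:flat}
The deep saturated truncation of $\sS$ along $\sF_\omega$ has depth $1$ and equals $\sP_\omega$. For $\omega'\in\Omega$,
\begin{equation}\label{eq:incidence}
h_{\sP_\omega}(\omega')-h_\sS(\omega')=\zeta_\omega(\omega')=
\begin{cases}1,&\sF_{\omega'}\subseteq\sF_\omega,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Consequently $\{\sS\}\cup\{\sP_\omega\mid\omega\in\Omega\}$ is a $W$-invariant affine basis for the deformation cone of the Coxeter fan.
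\end{theorem}

\begin{proof}
Put $f_\omega=h_{\sP_\omega}-h_\sS$. If $v_0\notin\sF_\omega$, then $f_\omega=0$ on $C$. Otherwise let $j=j(\omega)$. Every vertex of $\sP_\omega$ is outside $\sF_j$, so by Lemma~\ref{lem:vertices} it is $v_j$ plus a nonnegative combination of simple roots. As $v_j\in\sP_\omega$, we get $f_\omega(y)=\sum_{k\preceq j}\alpha_k\cdot y$ on $C$. In both cases $f_\omega$ is linear on $C$, and its value at each $\omega'=\omega_k$ is the right side of \eqref{eq:incidence}. By symmetry the same holds on every chamber.

We next show that $\zeta_\omega=f_\omega$. Both are linear on chambers, by Lemma~\ref{lem:restrict} and Proposition~\ref{prop:coxeter}. We compare their values at $\omega'\in\Omega$, for all $\omega$ at once, by induction on the dimension of $\sigma=\sigma_{\sF_{\omega'}}$. Only the case $\sF_{\omega'}\subsetneq\sF_\omega$ needs an argument. By induction the two functions agree on the relative boundary of $\sigma$. Since $f_\omega$ is concave on $\sigma$, Lemma~\ref{lem:concave} and \eqref{eq:zeta} give $\zeta_\omega(\omega')\leq f_\omega(\omega')=1$.

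For the reverse inequality, we may assume that $\omega'=\omega_k$. By Lemma~\ref{lem:rays}, $\omega\in W_{\succ k}\,\omega_i$ for some $i\succ k$. Let $k,c,i_1,\dots,i_m$ be the path from $k$ to $i$, where $m=0$ if $c=i$. As $W_{\succ k}$ fixes $\omega_k$, we may further assume that $\omega=s_{i_1}\cdots s_{i_m}\omega_i$. The proof of Lemma~\ref{lem:rays} then gives $j(\omega)=c$. Expanding $\alpha_c^\vee$ in the basis $(\omega_j)$ and using \eqref{eq:normalize}, we find
\[
\omega_c+s_c\omega_c=2\omega_c-\alpha_c^\vee=\omega_k+z,
\]
where $z$ is a nonnegative combination of the $\omega_b$ with $b$ a child of $c$. The function $\zeta_\omega$ is linear on $C$, and it vanishes at these $\omega_b$ because $\sF_b\not\subseteq\sF_\omega$. The vectors $\omega_c$ and $s_c\omega_c$ lie in the relative boundary of $\sigma$, and $\zeta_\omega(\omega_c)=f_\omega(\omega_c)=1$. Concavity on $\sigma$ and nonnegativity now give
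\[
\zeta_\omega(\omega_k)=\zeta_\omega(\omega_k+z)\geq\zeta_\omega(\omega_c)+\zeta_\omega(s_c\omega_c)\geq1.
\]

Thus $h_\sS+\zeta_\omega=h_{\sP_\omega}$ is concave, and $\delta_{\sF_\omega}\geq1$. Since $\ell_{\sF_i}(v_i)=1$ for every $i$, equality follows from \eqref{eq:delta} and symmetry. The last claim is Theorem~\ref{thm:building}.
\end{proof}

\subsection{Indecomposability}

Consider a face $\bigcap_{a\in A}\sF_a$, and let $J$ be the set of nodes $j$ with $j\not\succeq a$ for all $a\in A$. It is empty or is a subtree containing $r$. By Lemma~\ref{lem:vertices} and its proof, this face is the convex hull of the orbit of $v_0$ under $\langle s_j\mid j\in J\rangle$, and its dimension is $|J|$. It follows that all edges of $\sS$ are conjugate under $W$. It also follows that all $2$-faces are triangles if every edge of the diagram at $r$ has label $3$. By the classification of finite reflection groups, such a node $r$ exists when $d\geq3$.

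The next proof propagates edge ratios through triangles. This method goes back to Shephard \cite{She}; see Padrol--Poullot \cite{PP} for much more general criteria.

\begin{theorem}\label{thm:indec}
If all $2$-faces of $\sS$ are triangles, then $\sS$ and every $\sP_\omega$ are indecomposable.
\end{theorem}

\begin{proof}
We use the following fact twice: deleting the vertices which minimize a linear functional from the graph of a polytope leaves a connected or empty graph. Indeed, every remaining vertex has an increasing path to the maximizing face, whose graph is connected.

Let $X$ be the subgraph of the graph of $\sS$ induced on the vertices outside $\sF_\omega$. It is connected, it contains all vertices of $\sP_\omega$, and its edges are edges of $\sP_\omega$. Fix a vertex $v$ of $X$. The neighbors of $v$ in $\sS$ have equal norms and are equidistant from $v$, so they lie in a hyperplane which misses $v$. Their convex hull $\mathsf N$ is thus a vertex figure. The neighbors in $\sF_\omega$, if there are any, are the vertices of $\mathsf N$ minimizing $\omega$. So the other neighbors induce a connected or empty subgraph of the graph of $\mathsf N$. An edge $ab$ of this subgraph comes from a $2$-face of $\sS$, which must be the triangle $vab$. Hence any two edges of $X$ at $v$ are linked by a sequence of triangles of $X$ in which consecutive triangles share an edge. As $X$ is connected, the same is true of any two edges of $X$.

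Let $\sQ$ be a summand of $\sP_\omega$. There is a surjection $v\mapsto q_v$ between their vertex sets such that $q_v-q_w=\lambda_{vw}(v-w)$, with $\lambda_{vw}\geq0$, along each edge of $\sP_\omega$. The three scalars on a triangle coincide. So all edges of $X$ carry the same scalar $\lambda$, and $\sQ$ is a translate of $\lambda\sP_\omega$. The same argument with no vertices deleted applies to $\sS$.
\end{proof}

\section{Connections and applications}

\subsection{Generalized Coxeter permutahedra}

The members of the deformation cone of the Coxeter fan are the generalized Coxeter permutahedra of \cite{ACEP}. Let $\mu$ be the M\"obius function of the faces $\sF_\omega$, ordered by inclusion. Inverting \eqref{eq:incidence} gives the decomposition of any such polytope $\sQ$:
\[
h_\sQ=h_\sS+\sum_{\omega\in\Omega}y_\omega\,(h_{\sP_\omega}-h_\sS),\qquad
y_\omega=\sum_{\sF_{\omega'}\supseteq\sF_\omega}\mu(\sF_\omega,\sF_{\omega'})\bigl(h_\sQ(\omega')-h_\sS(\omega')\bigr).
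\]
In type $A$ with $r$ an end node, $\sS$ is a simplex and the $\sP_\omega$ are its proper faces, so this is the expansion in the simplicial basis \cite{DK,ABD}. There the seed cannot be dropped, by Theorem~\ref{thm:simple}. In the other types it can.

\begin{corollary}\label{cor:linear}
Let $W$ be irreducible of rank at least three and not of type $A$. Let $\sS$ be the cross-polytope in types $B$ and $D$, a fundamental weight polytope with $27$ vertices in type $E_6$, the icosahedron in type $H_3$, and the convex hull of the (long) roots in types $E_7,E_8,F_4,H_4$. Then $\{\sP_\omega\mid\omega\in\Omega\}$ is a $W$-invariant polytopal basis of indecomposable polytopes for the generalized Coxeter permutahedra.
\end{corollary}

\begin{proof}
Each seed is the fundamental weight polytope of an end node whose edge has label $3$. By Theorems~\ref{thm:building}, \ref{thm:flat} and~\ref{thm:indec}, it remains to check that $D=1+\sum_\omega c_{\sF_\omega}\neq0$. Write $-v_0=\sum_ik_i\alpha_i$, so that $h_\sS(\omega_i)=-k_i$, and put $N_i=|W\omega_i|$. By M\"obius inversion, $\sum_\omega c_{\sF_\omega}$ is an integer combination of the values $h_\sS(\omega')$, with coefficients constant on orbits. So $D-1$ is an integer combination of the numbers $N_ik_i$. Since $1/2$ is not an algebraic integer, it suffices to show that every $N_ik_i/2$ is one. Let $\varphi$ be the golden ratio.
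\begin{itemize}
\item In types $B_d$ and $D_d$, every $N_i$ is even. We have $k_i=1$, except at the nodes indexing facets of the cross-polytope, where $k_i=1/2$ and $N_i\in\{2^{d-1},2^d\}$.
\item In type $E_6$, with Bourbaki's numbering and $r=1$, we have $k=\frac13(4,3,5,6,4,2)$ and $N=(27,72,216,720,216,27)$.
\item In type $H_3$, we have $k=\frac12(1+\varphi^2,\,2\varphi^2,\,\varphi^2)$ and $N=(12,30,20)$.
\item In types $E_7,E_8,F_4,H_4$, the group contains $-1$, so every $N_i$ is even. By \eqref{eq:normalize}, all the numbers $\alpha_j^\vee\cdot\alpha_k$ and $\alpha_j^\vee\cdot v_0$ lie in $\mathbb Z[\varphi]$. Hence differences of vertices are $\mathbb Z[\varphi]$-combinations of the $\alpha_i$. The root $v_0$ is such a difference, since it lies in a subsystem of type $A_2$. So $k_i\in\mathbb Z[\varphi]$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
Let $d\geq4$, let $E=\{\pm e_1,\dots,\pm e_d\}$, and let $T$ range over the nonempty subsets of $E$ containing no opposite pair. The polytopes $\Conv(E\setminus T)$ form an indecomposable basis in type $B_d$. Those with $|T|\neq d-1$ form an indecomposable basis in type $D_d$.
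\end{example}

\subsection{Regular polytopes}

If the diagram is a path and $r$ is an end node, then $\sS$ is a regular polytope, and all regular polytopes arise in this way. Every nonempty antichain is now a single node, so $\rB$ consists of all faces and the Coxeter fan is $\Psi$. By Theorem~\ref{thm:flat}, the deep saturated truncations of every regular polytope are flat.

Backman--Castillo computed this for the dodecahedron and proposed a similar analysis of the $120$-cell \cite[Section~8.1]{BC}. By Proposition~\ref{prop:simple} and Theorems~\ref{thm:simple} and~\ref{thm:flat}, the ordinary deep truncations of the $120$-cell are flat and form a polytopal basis. Corollary~\ref{cor:linear} gives an indecomposable basis for the same fan, starting from the nonsimple $600$-cell.

\end{document}
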